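\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\G}{{\sf G}}
\newcommand{\HH}{{\sf H}}
\newcommand{\e}{{\sf e}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathscr C}
\newcommand{\bu}{\bullet}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LL}{L^1(\G\,\vert\,\CC)}
\newcommand{\lone}{\ell^1(\G\,\vert\,\CC)}
\newcommand{\Cc}{C_{\rm c}(\G\,\vert\,\CC)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of symmetry for algebras associated to Fell bundles over locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

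\begin{abstract}
Flores, Jaur\'e and M\u antoiu proved that the algebra $\LL$ of a Fell bundle over a locally compact group $\G$ is symmetric if the underlying discrete group is rigidly symmetric. We give a short proof of this theorem. The passage from the discrete group to $\G$, previously made through algebraically irreducible representations, is replaced by a formula for the resolvent in terms of two convergent series. This step applies to any Banach $^*$-algebraic bundle, and the discrete group may be replaced by any dense subgroup.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

This note is about the spectra of integrable sections of Fell bundles. Locally compact groups are Hausdorff, and Banach $^*$-algebras are complex, with isometric involution. We write $\mathfrak B_1:=\mathbb C1\oplus\mathfrak B$ for the algebra $\mathfrak B$ with a unit adjoined, and we compute spectra there.

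\begin{defn}
A Banach $^*$-algebra $\mathfrak B$ is {\it symmetric} if all its self-adjoint elements have real spectrum.
\end{defn}

By the Shirali--Ford theorem \cite{SF}, this is the same as requiring every $b^*b$ to have spectrum in $[0,\infty)$. We only use the first formulation. For groups there are three associated notions.

\begin{defn}
A locally compact group $\G$ is
\begin{enumerate}
\item[(i)] {\it symmetric} if $L^1(\G)$ is symmetric;
\item[(ii)] {\it rigidly symmetric} if $L^1(\G)\widehat\otimes\A=L^1(\G,\A)$ is symmetric for all $C^*$-algebras $\A$;
\item[(iii)] {\it hypersymmetric} if $\LL$ is symmetric for all Fell bundles $\CC$ over $\G$.
\end{enumerate}
\end{defn}

Let $\G^{\rm dis}$ be the group $\G$ with the discrete topology. Poguntke \cite{Po} showed that symmetry and rigid symmetry pass from $\G^{\rm dis}$ to $\G$. His method was extended to actions on $C^*$-algebras by Belti\c t\u a and Belti\c t\u a \cite{BB} and by Fendler and Leinert \cite{FL}, and then to all Fell bundles by Flores, Jaur\'e and M\u antoiu. Their main theorem \cite[Thm.\,3.3]{FJM} is the composition of the implications
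$$
\G^{\rm dis}\ \text{rigidly symmetric}\ \overset{I_1}{\Longrightarrow}\ \G^{\rm dis}\ \text{hypersymmetric}\ \overset{I_2}{\Longrightarrow}\ \G\ \text{hypersymmetric}.
$$
We prove both implications in full. The simplification lies in $I_2$, which is the difficult one.

\smallskip
Nilpotent groups satisfy the hypothesis \cite{LP,Po}. Flores \cite{Fl} has obtained symmetry under other assumptions, covering for instance all compact groups, and Omland \cite{Om} has recently shown that symmetric discrete groups are FC-hypercentral. These results are not used below.

\subsection{The case of discrete groups}

The implication $I_1$ is due to Jaur\'e and M\u antoiu \cite{JM}; a groupoid version, which we do not discuss, is in \cite{FJM}. One embeds the sectional algebra in some $\ell^1(\G^{\rm dis},\A)$. For group actions this device appears in \cite{FGL} and in \cite{BB}, where it is traced back to Leptin. Section \ref{discrete} gives the argument, using the regular representation of the bundle \cite[Ch.\,17]{Ex}. Nothing in that section is new.

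\subsection{The case of locally compact groups}

The proof of $I_2$ in \cite[Sect.\,3.2--3.3]{FJM}, like the other proofs of this kind known to us, follows Poguntke's plan. An algebraically irreducible representation of $\LL$ is normed and disintegrated. It is then integrated over $\G^{\rm dis}$, and the result is shown to be algebraically irreducible again. Leptin's criterion for symmetry provides a Hilbert space representation, which is integrated back over $\G$ so that the criterion can be applied a second time.

\smallskip
We use none of these representations, and no criterion for symmetry other than the definition. Given a skew-adjoint $\Psi\in\LL$, we construct an integrable section $\Phi$ and a discrete section $\varphi$ such that
$$
\Phi*(1-\Psi)=(1-\varphi)\cdot\Psi\,,\qquad\norm{\varphi+\varphi^*}\le1\,.
$$
The inequality makes $1-\varphi$ invertible in the discrete algebra, and the equation then says that $1+(1-\varphi)^{-1}\!\cdot\Phi$ is a left inverse of $1-\Psi$.

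\smallskip
The idea of approximating an integral by finite sums and correcting the errors successively is Poguntke's: it is how irreducibility is proved in \cite{Po,BB,FL,FJM}. The change made here is to apply it to the resolvent equation itself, with sums that preserve self-adjointness. This is what makes the other steps unnecessary.

\smallskip
The main results are stated in Section \ref{results} and proved in Sections \ref{approx} and \ref{proof}. Section \ref{variants} collects some variants, which the main proof does not need.

%----------------------------------------------------------------------
\section{The case of discrete groups}\label{discrete}
%----------------------------------------------------------------------

We follow \cite[Ch.\,VIII]{FD}. A {\it Banach $^*$-algebraic bundle} over a locally compact group $\G$ with unit $\e$ is a Banach bundle $\CC=\bigsqcup_{x\in\G}\mathfrak C_x$ with a continuous associative product $\bu$ and a continuous involution $a\mapsto a^\bu$. The product maps $\mathfrak C_x\times\mathfrak C_y$ bilinearly to $\mathfrak C_{xy}$, the involution maps $\mathfrak C_x$ antilinearly to $\mathfrak C_{x^{-1}}$, and
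$$
(a\bu b)^\bu=b^\bu\bu a^\bu,\qquad\norm{a\bu b}\le\norm a\norm b\,,\qquad\norm{a^\bu}=\norm a\,.
$$
It is a {\it Fell bundle} if in addition $\norm{a^\bu\bu a}=\norm a^2$ and $a^\bu\bu a\ge0$ in the $C^*$-algebra $\mathfrak C_\e$, for all $a\in\CC$.

\smallskip
Over a discrete group $\HH$, the sections with $\norm\varphi:=\sum_x\norm{\varphi(x)}<\infty$ form a Banach $^*$-algebra $\ell^1(\HH\,\vert\,\CC)$, where
$$
(\varphi*\psi)(y):=\sum_{x}\varphi(x)\bu\psi(x^{-1}y)\,,\qquad\varphi^*(x):=\varphi(x^{-1})^\bu.
$$
We identify $a\in\mathfrak C_x$ with the section equal to $a$ at $x$ and to zero elsewhere. This identification respects norms, products and involutions.

\begin{thm}[\cite{JM}]\label{embedding}
If $\CC$ is a Fell bundle over a rigidly symmetric discrete group $\HH$, then $\ell^1(\HH\,\vert\,\CC)$ is symmetric.
\end{thm}

\begin{proof}
Complete the finitely supported sections to a Hilbert $\mathfrak C_\e$-module, with inner product $\langle\xi,\eta\rangle:=\sum_y\xi(y)^\bu\bu\eta(y)$, and let $\A$ be its $C^*$-algebra of adjointable operators. For $a\in\CC$ put $\lambda(a)\xi:=a*\xi$. If $d$ is the positive square root of $\norm a^2-a^\bu\bu a$ in the unitization of $\mathfrak C_\e$, then
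$$
\norm a^2\langle\xi,\xi\rangle-\langle a*\xi,a*\xi\rangle=\langle d*\xi,d*\xi\rangle\ge0\,.
$$
Hence $\norm{\lambda(a)}\le\norm a$, and the choice $\xi=a^\bu$ gives equality. The map $\lambda$ is linear on fibres and multiplicative, and $\lambda(a^\bu)$ is the adjoint of $\lambda(a)$. Therefore $\varphi\mapsto\lambda\circ\varphi$ is an isometric $^*$-morphism of $\ell^1(\HH\,\vert\,\CC)$ into the symmetric algebra $\ell^1(\HH,\A)$.

The boundary of the spectrum of an element in a closed subalgebra lies in its spectrum in the ambient algebra. So the spectrum of a self-adjoint element of $\ell^1(\HH\,\vert\,\CC)$ is a compact set with real boundary, and such a set is real.
\end{proof}

%----------------------------------------------------------------------
\section{The case of locally compact groups}
%----------------------------------------------------------------------

\subsection{The main results}\label{results}

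Let $\G$ be a locally compact group with left Haar measure ${\rm d}x$ and modular function $\Delta$, and let $\CC$ be a Banach $^*$-algebraic bundle over $\G$. The Banach $^*$-algebra $\LL$ is the completion of the space $\Cc$ of continuous, compactly supported sections in the norm $\norm\Phi:=\int_\G\norm{\Phi(x)}\dd x$, with
$$
(\Phi*\Psi)(y):=\int_\G\Phi(x)\bu\Psi(x^{-1}y)\dd x\,,\qquad\Phi^*(x):=\Delta(x^{-1})\,\Phi(x^{-1})^\bu.
$$
The same fibres and operations form a bundle over $\G^{\rm dis}$, whose sectional algebra we denote by $\lone$.

\begin{thm}\label{transfer}
Let $\CC$ be a Banach $^*$-algebraic bundle over a locally compact group $\G$. The symmetry of $\lone$ implies the symmetry of $\LL$.
\end{thm}

For Fell bundles this is \cite[Thm.\,3.2]{FJM}. Together with Theorem \ref{embedding}, applied to $\HH=\G^{\rm dis}$, it gives the main theorem at once.

\begin{thm}[{\cite[Thm.\,3.3]{FJM}}]\label{main}
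Let $\G$ be a locally compact group such that $\G^{\rm dis}$ is rigidly symmetric. For every Fell bundle $\CC$ over $\G$, the Banach $^*$-algebra $\LL$ is symmetric.
\end{thm}

\subsection{Discretization of sections}\label{approx}

For $a\in\mathfrak C_x$ and $\Psi\in\Cc$ set
$$
(a\cdot\Psi)(y):=a\bu\Psi(x^{-1}y)\,.
$$
By left invariance of the measure, $\norm{a\cdot\Psi}\le\norm a\norm\Psi$. So the operation extends to $\Psi\in\LL$, and $\varphi\cdot\Psi:=\sum_x\varphi(x)\cdot\Psi$ is defined for $\varphi\in\lone$. We have $\norm{\varphi\cdot\Psi}\le\norm\varphi\norm\Psi$ and
\begin{equation}\label{module}
(\varphi*\psi)\cdot\Psi=\varphi\cdot(\psi\cdot\Psi)\,,\qquad\varphi\cdot(\Phi*\Psi)=(\varphi\cdot\Phi)*\Psi\,.
\end{equation}
Indeed, it suffices to check these identities for $\varphi,\psi\in\CC$ and $\Phi,\Psi\in\Cc$, where they follow from associativity and left invariance. Setting $1\cdot\Psi:=\Psi$, they also hold for $\varphi,\psi\in\lone_1$.

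\begin{lem}\label{sums}
For all $\Phi,\Psi\in\LL$ and $\epsilon>0$ there is $\varphi\in\lone$ with
$$
\norm{\Phi*\Psi-\varphi\cdot\Psi}\le\epsilon\,,\qquad\norm\varphi\le2\norm\Phi\,,\qquad\norm{\varphi+\varphi^*}\le\norm{\Phi+\Phi^*}\,.
$$
\end{lem}

\begin{proof}
It is enough to show that for self-adjoint $\Phi$ the first inequality can be achieved with $\varphi=\varphi^*$ and $\norm\varphi\le\norm\Phi$. For a general $\Phi=\Phi'+i\Phi''$, with $\Phi',\Phi''$ self-adjoint, one then applies this to both parts with $\epsilon/2$ and takes $\varphi:=\varphi'+i\varphi''$.

So let $\Phi=\Phi^*$. By scaling and density we may assume that $\norm\Phi=1$ and $\Phi,\Psi\in\Cc$. We have to show that $\Phi*\Psi$ lies in the closure of the convex set
$$
S:=\big\{\varphi\cdot\Psi\;\big\vert\;\varphi=\varphi^*\in\lone\,,\ \norm\varphi\le1\big\}\,.
$$

The sections $\Phi(x)\cdot\Psi$ are supported in the compact set $K:={\rm supp}(\Phi)\,{\rm supp}(\Psi)$. Since $\Phi(x)\bu\Psi(x^{-1}y)$ is jointly continuous in $(x,y)$, the compactly supported map $x\mapsto\Phi(x)\cdot\Psi$ is continuous into the Banach space of continuous sections supported in $K$, with the supremum norm. Its Bochner integral commutes with point evaluations and with the inclusion into $\LL$. This gives the first equality in
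$$
\Phi*\Psi=\int_\G\Phi(x)\cdot\Psi\dd x=\int_\G\Phi(x)^\bu\cdot\Psi\dd x\,.
$$
The second is the substitution $x\mapsto x^{-1}$, because $\Phi(x)^\bu=\Delta(x^{-1})\Phi(x^{-1})$. Averaging the two integrals, we get
$$
\Phi*\Psi=\int_\G\kappa_x\cdot\Psi\dd x\,,\qquad\kappa_x:=\tfrac12\big(\Phi(x)+\Phi(x)^\bu\big)\in\lone\,.
$$
Each $\kappa_x$ is self-adjoint, and $\norm{\kappa_x}\le\norm{\Phi(x)}$. Hence, if a bounded real-linear functional $f:\LL\to\mathbb R$ satisfies $f\le c$ on $S$, then
\begin{equation}\label{pointwise}
f(\kappa_x\cdot\Psi)\le c\,\norm{\Phi(x)}\,,\quad\forall\,x\in\G\,.
\end{equation}
Integrating, we find $f(\Phi*\Psi)\le c$. By the Hahn--Banach theorem, $\Phi*\Psi\in\overline S$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}\label{proof}

Symmetry enters through one classical observation, of the kind used in \cite{Pt}.

\begin{lem}\label{root}
Let $\mathfrak B$ be a symmetric Banach $^*$-algebra. If $b\in\mathfrak B$ and $\norm{b+b^*}<2$, then $1-b$ is invertible in $\mathfrak B_1$.
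\end{lem}

\begin{proof}
Write $b=s+it$ with $s,t$ self-adjoint, so that $\norm s<1$. The binomial series defines an invertible self-adjoint element $w:=(1-s)^{-1/2}$ of $\mathfrak B_1$, and $w(1-b)w=1-i\,wtw$. The right-hand side is invertible, since $wtw$ has real spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\Psi\in\LL$ satisfy $\Psi^*=-\Psi$. We show that $1-\Psi$ is invertible.

Put $\Phi_0:=\Psi$. Given $\Phi_n$, let $\varphi_n$ be provided by Lemma \ref{sums} for $\Phi_n,\Psi$ and $\epsilon=3^{-n-1}$, and call the error
\begin{equation}\label{recursion}
\Phi_{n+1}:=\Phi_n*\Psi-\varphi_n\cdot\Psi\,.
\end{equation}
Then $\norm{\Phi_n}\le3^{-n}$ for $n\ge1$, and $\norm{\varphi_n}\le2\norm{\Phi_n}$. So the series
$$
\Phi:=\sum_{n\ge0}\Phi_n\in\LL\,,\qquad\varphi:=\sum_{n\ge0}\varphi_n\in\lone
$$
converge absolutely. Since $\Phi_0+\Phi_0^*=0$,
$$
\norm{\varphi+\varphi^*}\le\sum_{n\ge1}\norm{\Phi_n+\Phi_n^*}\le2\sum_{n\ge1}3^{-n}=1\,,
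$$
and Lemma \ref{root} shows that $1-\varphi$ is invertible in $\lone_1$. Summing \eqref{recursion} over $n\ge0$ gives $\Phi-\Psi=\Phi*\Psi-\varphi\cdot\Psi$, that is,
$$
\Phi-\Phi*\Psi=(1-\varphi)\cdot\Psi\,.
$$
By \eqref{module}, the element $\Theta:=(1-\varphi)^{-1}\!\cdot\Phi$ of $\LL$ satisfies $\Theta-\Theta*\Psi=\Psi$. Equivalently,
$$
(1+\Theta)*(1-\Psi)=1\,.
$$
The same argument gives a left inverse of $1-\Psi^*$, whose adjoint is a right inverse of $1-\Psi$. Thus $1-\Psi$ is invertible.

Finally, suppose that a self-adjoint $\Lambda\in\LL$ has a non-real number $z$ in its spectrum. As $z$ and $z^2$ span $\mathbb C$ over $\mathbb R$, there are real $\alpha,\beta$ with $\alpha z+\beta z^2=-i$. The skew-adjoint element $i(\alpha\Lambda+\beta\Lambda*\Lambda)$ then has $1$ in its spectrum, contrary to what we have just proved.
\end{proof}

\subsection{Type I algebras, dense subgroups and weights}\label{variants}

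The companion result \cite[Thm.\,3.4]{FJM} follows as well. As in that paper, it needs the following consequence of a theorem of Kugler \cite[Thm.\,1]{Ku}: if $\HH$ is a symmetric discrete group and $\A$ is a type I $C^*$-algebra, then $\ell^1(\HH,\A)$ is symmetric.

\begin{cor}
Let $\CC$ be a Fell bundle over $\G$. If $\G^{\rm dis}$ is symmetric and the enveloping $C^*$-algebra of $\lone$ is of type I, then $\LL$ is symmetric.
\end{cor}

\begin{proof}
Let $\iota$ be the canonical map of $\lone$ into its enveloping $C^*$-algebra. With $\lambda$ as in the proof of Theorem \ref{embedding}, the $^*$-morphism $\varphi\mapsto\sum_x\lambda(\varphi(x))$ factors through $\iota$. Hence $\norm a=\norm{\lambda(a)}\le\norm{\iota(a)}\le\norm a$ for all $a\in\CC$. We may therefore use $\iota$ in place of $\lambda$ in that proof, and Kugler's result shows that $\lone$ is symmetric. Now apply Theorem \ref{transfer}.
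\end{proof}

The discrete sections can also be taken with support in a prescribed dense subgroup.

\begin{cor}
If $\G$ has a dense subgroup $\HH$ which is rigidly symmetric in the discrete topology, then $\G$ is hypersymmetric.
\end{cor}

\begin{proof}
Let $\CC$ be a Fell bundle over $\G$. In the proof of Lemma \ref{sums}, define $S$ using only sections supported in $\HH$. Then \eqref{pointwise} holds for $x\in\HH$, hence for all $x\in\G$, because both sides are continuous in $x$. So the lemma holds with $\varphi\in\ell^1(\HH\,\vert\,\CC|_\HH)$. This algebra is symmetric by Theorem \ref{embedding}, and it can replace $\lone$ in the proof of Theorem \ref{transfer}.
\end{proof}

\begin{rem}
Let $\nu:\G\to[1,\infty)$ be continuous and submultiplicative, with $\nu(x^{-1})=\nu(x)$. As noted in \cite{FJM}, multiplying the norm of each $\mathfrak C_x$ by $\nu(x)$ produces a Banach $^*$-algebraic bundle. Theorem \ref{transfer} applies to it, so the weighted algebra $L^{1,\nu}(\G\,\vert\,\CC)$ is symmetric whenever $\ell^{1,\nu}(\G\,\vert\,\CC)$ is.
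\end{rem}

%----------------------------------------------------------------------
\end{document}
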